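\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Li}{{\rm Li}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}_0}
\title{On the distribution of the order of $g({\rm mod~}p)$ over residue classes:
large moduli and power savings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $g\notin\{-1,0,1\}$ be rational. Under the Generalized Riemann Hypothesis (GRH), Moree counted the primes $p\le x$ for which $p$ and the order of $g({\rm mod~}p)$ lie in fixed residue classes, with error $O(x/\log^{3/2}x)$. We strengthen this in two directions, also under GRH. First, for every $g$, the errors in the worst classes, summed over a dyadic range of moduli up to $x^{1/4}$, total only $O(x(\log\log x)^3/\log^2x)$. Secondly, for $\eta<1/14$ the error is $O(x^{1-\eta})$ for all $g$ with numerator and denominator up to $\exp(x^c)$, where $c=c(\eta)>0$, apart from the powers (up to sign) of fewer than $x^{\eta}$ numbers.
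\end{abstract}

\section{Introduction}
Let $g$ be a rational number other than $-1$, $0$ and $1$. The letters $p,q,\ell$ denote primes, and we count only those $p$ that divide neither the numerator nor the denominator of $g$. Write $\ord_g(p)$ for the {\it order} of $g({\rm mod~}p)$ and $r_g(p)=(p-1)/\ord_g(p)$ for its {\it index}. For $(a_1,d_1)=1$ put
$$N_g(a_1,d_1;a_2,d_2)(x)=\#\{p\le x:\ p\equiv a_1\ ({\rm mod~}d_1),\ \ord_g(p)\equiv a_2\ ({\rm mod~}d_2)\}.$$
When $d_1=1$ we omit the first two arguments. The label (GRH) means that the Riemann Hypothesis is assumed for the zeta functions of the fields $K_{s,v}=\Q(\zeta_s,g^{1/v})$ with $v|s$. Under this assumption Moree \cite[Theorem 1]{M2} proved that
\begin{equation}\label{moree}
N_g(a_1,d_1;a_2,d_2)(x)=\delta_g(a_1,d_1;a_2,d_2)\frac{x}{\log x}+O_{d_1,d_2,g}\Big(\frac{x}{\log^{3/2}x}\Big),
\end{equation}
where $\delta_g$ is the series (\ref{delta}) below.

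We measure the error by
$$E_g(x;d)=\max\big|N_g(a_1,d_1;a_2,d_2)(x)-\delta_g(a_1,d_1;a_2,d_2)\Li(x)\big|,$$
the maximum being over all quadruples with $(a_1,d_1)=1$ and least common multiple $[d_1,d_2]=d$. Let $E^-_g(x;d)$ be the corresponding maximum of $\max(0,\delta_g\Li(x)-N_g(x))$. If $g=u/w$ in lowest terms, put $H(g)=\log\max(|u|,|w|)$. Our first result is of Bombieri--Vinogradov type and holds for every base.

\begin{Thm}\label{Main1}
{\rm (GRH)}. Fix $A,\epsilon>0$ and let $H(g)\le\log^Ax$.\\
{\rm i)} Uniformly for $1/2\le D\le x^{1/4}$,
$$\sum_{D<d\le2D}E_g(x;d)\ll_A\frac{x(\log\log x)^3}{\log^2x}.$$
{\rm ii)} For $1/2\le D\le x^{1/2-\epsilon}$ the same bound holds with $E_g(x;d)$ replaced by $E_g^-(x;d)$. It also holds with $E_g(x;d)$ replaced by $|N_g(a,d)(x)-\delta_g(a,d)\Li(x)|$, for any fixed integer $a$. Here the implied constant may also depend on $\epsilon$ and $a$.
\end{Thm}

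Thus a whole dyadic range of moduli costs less than a single modulus does in (\ref{moree}). The densities are typically of size about $1/d$, so an error term for a single modulus that saves only powers of $\log x$ says nothing about an individual class once $d$ is large. Theorem \ref{Main1} does give such information.

\begin{Cor}\label{cor}
{\rm (GRH)}. Fix $g$ and $\epsilon>0$. Then $\delta_g(a,d)>0$ for all $a$ and $d$. If $D\le x^{1/4}$, then all but $O_g(D/\sqrt{\log x})$ of the moduli $d\in(D,2D]$ satisfy
$$\big|N_g(a,d)(x)-\delta_g(a,d)\Li(x)\big|\le\delta_g(a,d)\Li(x)\log^{-1/3}x\quad\mbox{for every }a.$$
Moreover, for all $d$ outside a set of density zero, every residue class mod $d$ contains $\ord_g(p)$ for some prime $p\le d^{2+\epsilon}$.
\end{Cor}

Our second result concerns the size of the error itself. Let $\cG$ be the set of rationals greater than $1$ that are not perfect powers. Every $g$ can be written uniquely as $\pm g_0^{\pm h}$ with $g_0\in\cG$ and $h\ge1$.

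\begin{Thm}\label{Main2}
{\rm (GRH)}. Fix $A,\epsilon>0$. Let $x$ be large, $\lambda\ge1$, and $k$ a positive integer. In each of the following cases there is a set $\cE\subseteq\cG$ such that the stated estimate holds for all $g$ with $H(g)\le\lambda$ and $g_0\notin\cE$.\\
{\rm i)} If $k^{14}\lambda^{10}\le x^{1-\epsilon}$, then $|\cE|<k$ and
$$\max_{d\le x}E_g(x;d)\ll_\epsilon\frac{x\log(k\lambda\log x)}{k\log^2x}.$$
{\rm ii)} If $\lambda\le x^{1/6}$, then $|\cE|\le x^{5/6}$ and $\max_{d\le x}E_g(x;d)\ll_\epsilon\lambda x^{5/6+\epsilon}$.\\
{\rm iii)} If $\lambda=\log^Ax$, then $|\cE|\le\log^Bx$ for some $B=B(A)$, and
$$\sum_{d\le x^{1/4}}E_g(x;d)\ll_A\frac{x}{\log^Ax}.$$
\end{Thm}

For example, take $0<\eta<1/14$ and $0<c<(1-14\eta)/10$. There are at least $\exp(x^c)$ bases with $H(g)\le x^c$, and by part i the error is $O(x^{1-\eta})$ for all of them except those coming from fewer than $x^\eta$ values of $g_0$.

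Theorem 1 of \cite{M2} had been obtained for small moduli by Chinen and Murata \cite{CM} and by Moree \cite{M1}. It was extended to number fields by Ziegler \cite{Z} and to several bases by Sgobba \cite{Sg}, again for fixed moduli and with logarithmic savings. All of this work, like ours, rests on Hooley's method \cite{Ho}. That method stops at the error $x\log\log x/\log^2x$, because of the primes whose index has a prime factor near $\sqrt x$; compare Kurlberg and Pomerance \cite{KP}. Hooley's error is the case $k=1$ of Theorem \ref{Main2}.i, and we claim no novelty for it. The gain is the factor $1/k$. For primitive roots, uniformity in the modulus was studied by Zoeteman \cite{Zo}, uniformity in $g$ by Fan and Pollack \cite{FP}, and averages over $g$ by Stephens \cite{St}.

The principle behind Theorem \ref{Main2} is that independent bases rarely lie in the same small subgroup mod $p$. This is due to Matthews \cite{Ma}, and Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} used it to show that Artin's conjecture has few exceptions. Part ii uses Gallagher's larger sieve \cite{G}, in a form close to the one with which Johnston and Naik \cite{JN} bound the least prime having a given primitive root. Proofs of GRH for all number fields have recently been announced, see Liu \cite{Liu} and the references there. We have not checked them and so keep the label. Granting them, all our results are unconditional.

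One would like a power saving for every $g$, and we do not prove this. The set $\cE$ depends on $x$, and we cannot show that any given base avoids it. In Section \ref{small} we show that such a saving is equivalent to a power-saving bound for the number of primes with order at most $x^{1/2+\eta}$, which to our knowledge is open. Nor do we reach the level $x^{1/2-\epsilon}$ in Theorem \ref{Main1}.i; see Remark 1.

\section{Preliminaries}
\subsection{Some notation}
Throughout, $x$ is large in terms of the fixed parameters, $L=\log x$, and $\lambda\ge1$ satisfies $H(g)\le\lambda$. Since $H(g)=hH(g_0)\ge h\log2$, we have $h\le2\lambda$. We assume $0<\epsilon<1$. Implied constants may depend on $A$ and $\epsilon$, but on nothing else unless we say so. The letter $C$ denotes a positive constant depending at most on $\epsilon$, not always the same one. As usual $\tau(m)$ and $\omega(m)$ count the divisors and the prime divisors of $m$.

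\subsection{Preliminaries on Kummer extensions}
Let $\Delta$ be the discriminant of $\Q(\sqrt{g_0})$. The following is contained in the degree formula \cite[Lemma 3]{M2}.

\begin{Lem}\label{degree}
If $v|s$, then $[K_{s,v}:\Q]\ge\varphi(s)v/(2h)$. Equality holds if $4h\Delta$ divides $v$.
\end{Lem}

\begin{Lem}\label{cheb}
{\rm (GRH)}. Let $v|s$, $s\le x^2$ and $(b,s)=1$. Put $c=1$ if some automorphism $\sigma$ of $K_{s,v}$ is the identity on $K_{v,v}$ and sends $\zeta_s$ to $\zeta_s^b$, and $c=0$ otherwise. Then
$$\#\{p\le x:\ p\equiv b\ ({\rm mod~}s),\ v|r_g(p)\}=\frac{c\,\Li(x)}{[K_{s,v}:\Q]}+O(\lambda\sqrt xL).$$
\end{Lem}
{\it Proof}. Discard the $O(\lambda+L)$ primes dividing $suw$, where $g=u/w$. The others are unramified in $K=K_{s,v}$, and $v|r_g(p)$ holds exactly when $p$ splits completely in $K_{v,v}$. Hence our two conditions say that the Frobenius of $p$ is $\sigma$. If $\sigma$ exists it is unique, and its conjugates have the same two properties, so it is central. Put $n_K=[K:\Q]$ and let $d_K$ be the absolute discriminant. By \cite[Th\'eor\`eme 4]{Se}, the error in Chebotarev's theorem for a class with one element is $O(\sqrt x(L+n_K^{-1}\log d_K))$. By \cite[Proposition 6]{Se}, $n_K^{-1}\log d_K$ is at most $\log n_K$ plus the sum of $\log\ell$ over the ramified primes $\ell$. This is $O(\lambda+L)$. \qed

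Fix a quadruple $(a_1,d_1;a_2,d_2)$ and let $d=[d_1,d_2]$. Put $F(m,t)=1$ if
$$m\equiv a_1\ ({\rm mod~}d_1)\quad\mbox{and}\quad m\equiv1+ta_2\ ({\rm mod~}d_2t),$$
and $F(m,t)=0$ otherwise. We shall often use that $F(m,t)=1$ forces $t|m-1$ and confines $m$ to one class mod $[d,t]$. Clearly
$$N_g(a_1,d_1;a_2,d_2)(x)=\sum_{p\le x}F(p,r_g(p)).$$

Given $t$ and $n$, let $v=nt$ and $s=[d_1,d_2t,v]$, so that $[d,v]\,|\,s\,|\,dv$. The conditions $F(p,t)=1$ and $p\equiv1\ ({\rm mod~}v)$ confine $p$ to at most one class mod $s$. If there is such a class and it is reduced, put $\rho(t,n)=c/[K_{s,v}:\Q]$ with $c$ as in Lemma \ref{cheb}. Otherwise at most one prime satisfies the conditions, and we put $\rho(t,n)=0$. By Lemmas \ref{degree} and \ref{cheb},
\begin{equation}\label{rho}
0\le\rho(t,n)\le\frac{4\lambda}{v\varphi([d,v])},\qquad
\sum_{\substack{p\le x\\ nt|r_g(p)}}F(p,t)=\rho(t,n)\Li(x)+O(\lambda\sqrt xL),
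\end{equation}
the latter for $d,v\le x$. In this notation the density in \cite[Section 3]{M2} is the absolutely convergent series
\begin{equation}\label{delta}
\delta_g(a_1,d_1;a_2,d_2)=\sum_{t=1}^\infty\sum_{n=1}^\infty\mu(n)\rho(t,n).
\end{equation}

\subsection{Remaining preliminaries}
For any set $\cX$ of primes $p\le x$, H\"older's inequality and the bound $\sum_{m\le x}\tau(m)^j\ll_jxL^{2^j-1}$ give
\begin{equation}\label{holder}
\sum_{p\in\cX}\tau(p-1)^3\ll xL^C(|\cX|/x)^{1-\epsilon}.
\end{equation}
If $f=(d,v)$, then $\varphi([d,v])=\varphi(d)\varphi(v)/\varphi(f)\ge\varphi(d/f)\varphi(v)$. Since $\sum_{y<m\le2y}1/\varphi(m)\ll1$ for all $y>0$, summing over $f|v$ gives
\begin{equation}\label{lcm}
\sum_{D<d\le2D}\frac1{\varphi([d,v])}\ll\frac{\tau(v)}{\varphi(v)}.
\end{equation}
We also use the Brun--Titchmarsh inequality \cite{MV}: for $m<x$, a class mod $m$ contains at most $2x/(\varphi(m)\log(x/m))$ primes $p\le x$.

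A prime with $\ord_g(p)=m$ divides the non-zero integer $u^m-w^m$. Hence
\begin{equation}\label{row}
\#\{p:\ \ord_g(p)=m\}\le3\lambda m.
\end{equation}
This leads to an upper bound that is uniform in both moduli.

\begin{Lem}\label{upper}
Let $e=[e_1,e_2]$. For all $a$ and $b$,
$$\#\{p\le x:\ p\equiv b\ ({\rm mod~}e_1),\ \ord_g(p)\equiv a\ ({\rm mod~}e_2)\}\ll\tau(e)\Big(\frac{xL}e+\lambda\sqrt x\Big).$$
\end{Lem}
{\it Proof}. The primes counted that have a given index $r$ lie in one class mod $[e,r]$. So those with index at most $\sqrt x$ number at most
$$\sum_{r\le\sqrt x}\Big(\frac{x\,(e,r)}{er}+1\Big)\ll\frac{\tau(e)xL}{e}+\sqrt x.$$

The remaining primes have order $m<\sqrt x$. Fix $f|e_1$ and list the integers $m<\sqrt x$ with $(m,e_1)=f$ and $m\equiv a\ ({\rm mod~}e_2)$ as $m_0<m_1<\cdots$. They lie in one class mod $[f,e_2]$, so $m_j\ge j[f,e_2]$. By (\ref{row}), $m_0$ contributes at most $3\lambda\sqrt x$. For $j\ge1$, the primes counted that have order $m_j$ lie in one class mod $[e_1,m_j]=e_1m_j/f$. Their number is at most
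$$\frac{xf}{je_1[f,e_2]}+1=\frac{x\,(f,e_2)}{je_1e_2}+1\le\frac x{je}+1.$$
Now sum over $j\le\sqrt x$ and over $f$. \qed

The next lemma is the rank two case of Matthews' estimate \cite{Ma}, with the dependence on the height made explicit.

\begin{Lem}\label{matthews}
Let $\gamma,\gamma'\in\cG$ be distinct, with $H(\gamma),H(\gamma')\le\lambda$, and let $M\ge1$. There are $O(\lambda M^{3/2})$ primes $p$ modulo which $\gamma$ and $\gamma'$ generate a group of order at most $M$.
\end{Lem}
{\it Proof}. Modulo such a prime, two of the products $\gamma^i\gamma'^j$ with $0\le i,j\le\sqrt M$ coincide. So $p$ divides the numerator of $\gamma^i\gamma'^j-1$ for some $(i,j)\ne(0,0)$ with $|i|,|j|\le\sqrt M$. Distinct elements of $\cG$ are multiplicatively independent. Hence each of these $O(M)$ numerators is non-zero, and it has $O(\lambda\sqrt M)$ prime factors. \qed

\section{The proofs of Theorems \ref{Main1} and \ref{Main2}}
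\subsection{The primes of large index}
Let $3\le Y\le x^{1/6}$ and put $Q_1=\sqrt x/Y$ and $Q_2=\sqrt xY$. Then
\begin{equation}\label{Q}
Y^2\le x^{1/3}\le Q_1,\qquad Q_2\le x^{2/3}\le Q_1^2,\qquad\sum_{Q_1<q\le Q_2}\frac1q\ll\frac{\log Y}L,
\end{equation}
the last by Mertens' theorem. Let $\cR$ be the set of $p\le x$ for which $r_g(p)$ exceeds $Q_2$ or has a divisor in $(Y,Q_1]$. Let $\cW$ be the set of the other primes $p\le x$ with $r_g(p)>Y$.

\begin{Lem}\label{split}
{\rm (GRH)}. We have $|\cR|\ll\lambda xL/Y$. If $p\in\cW$, then $r_g(p)=qt$ with $t\le Y$ and $q$ a prime in $(Q_1,Q_2]$.
\end{Lem}
{\it Proof}. If $r_g(p)>Q_2$, then $\ord_g(p)<\sqrt x/Y$. By (\ref{row}) there are $O(\lambda x/Y^2)$ such primes. By Lemmas \ref{degree} and \ref{cheb} with $s=v$, the rest of $\cR$ has size
$$\ll\sum_{Y<v\le Q_1}\Big(\frac{\lambda x}{v\varphi(v)}+\lambda\sqrt xL\Big)\ll\frac{\lambda xL}Y.$$
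Let $p\in\cW$ and let $t$ be the largest divisor of $r_g(p)$ composed of primes not exceeding $Y$. If $t>Y$, then $t$ has a divisor in $(Y,Y^2]$, which is impossible as $p\notin\cR$. So $t\le Y$. The quotient $r_g(p)/t$ lies in $(1,Q_1^2]$ and all its prime factors exceed $Q_1$. It is therefore prime. \qed

For a given quadruple define the truncated M\"obius sum
$$G(p)=\sum_{\substack{nt|r_g(p)\\ nt\le Y}}\mu(n)F(p,t).$$
If $r_g(p)\le Y$, then $G(p)=F(p,r_g(p))$. If $p\in\cW$ has index $qt$ as in Lemma \ref{split}, then the divisors of $qt$ not exceeding $Y$ are exactly the divisors of $t$, and so $G(p)=F(p,t)$. In all cases
\begin{equation}\label{G}
|G(p)|\le\tau(p-1)\sum_{t\le Y}F(p,t)\le\tau(p-1)^2.
\end{equation}

\begin{Lem}\label{basic}
{\rm (GRH)}. Let $d=[d_1,d_2]\le x$ and $T_d=\sum_{v>Y}\tau(v)/(v\varphi([d,v]))$. Then
\begin{multline}\label{identity}
N_g(a_1,d_1;a_2,d_2)(x)-\delta_g(a_1,d_1;a_2,d_2)\Li(x)\\
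=\sum_{p\in\cR\cup\cW}\big(F(p,r_g(p))-G(p)\big)+O(\lambda Y\sqrt xL^2+\lambda xT_d).
\end{multline}
Consequently
\begin{equation}\label{star}
\max_{d\le x}E_g(x;d)\le|\cW|+O(\lambda xL^CY^{-1+\epsilon}).
\end{equation}
\end{Lem}
{\it Proof}. There are $O(YL)$ pairs $(t,n)$ with $nt\le Y$, so (\ref{rho}) gives
$$\sum_{p\le x}G(p)=\Li(x)\sum_{nt\le Y}\mu(n)\rho(t,n)+O(\lambda Y\sqrt xL^2).$$
The terms of (\ref{delta}) with $nt>Y$ total at most $4\lambda T_d$ in absolute value. This proves (\ref{identity}).

In (\ref{identity}) each $p\in\cW$ contributes $0$ or $\pm1$. By (\ref{G}), (\ref{holder}) and Lemma \ref{split}, the primes in $\cR$ contribute $O(\lambda xL^CY^{-1+\epsilon})$. Finally $T_d\le T_1\ll Y^{-1+\epsilon}$ and $Y\sqrt x\le x/Y$. \qed

\subsection{Summing over the moduli}
Here we take $\lambda=L^A$ and $Y=L^B$, with $B\geq 1$ fixed, and $D\le x^{1/2-\epsilon}$. Sums over $d$ and $d'$ run over $(D,2D]$. For each $d$ choose a quadruple with $[d_1,d_2]=d$, and let $F_d$ and $G_d$ be the associated functions. For a set $\cX$ of primes $p\le x$ put
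$$S_F(\cX)=\sum_{p\in\cX}\sum_dF_d(p,r_g(p)),\qquad S_G(\cX)=\sum_{p\in\cX}\sum_d|G_d(p)|.$$
Two second moment estimates show that a thin set $\cX$ contributes little, however the classes are chosen.

\begin{Lem}\label{thin}
With an absolute constant $C$ we have
$$S_G(\cX)\ll xL^C(|\cX|/x)^{1/4}.$$
If $D\le x^{1/4}$, then also
$$S_F(\cX)\ll\lambda xL^C(|\cX|/x)^{1/4}.$$
The last bound holds for all $D\le x^{1/2-\epsilon}$ if the quadruples are $(0,1;a,d)$ with $a$ fixed, the implied constant then depending on $a$.
\end{Lem}
{\it Proof}. Put $\Phi_t(m)=\sum_dF_d(m,t)$. If $F_d(m,t)F_{d'}(m,t)=1$, then $m$ lies in one class mod $[d,d',t]$. Hence
$$\sum_{t\le Y}\sum_{m\le x}\Phi_t(m)^2\le\sum_{t\le Y}\sum_{d,d'}\Big(\frac x{[d,d',t]}+1\Big)\ll x\sum_{e\le x^3}\frac{\tau(e)^3}e+YD^2\ll xL^8.$$
Now $\Phi_t(p)=0$ unless $t|p-1$. So (\ref{G}) and the Cauchy--Schwarz inequality give
$$S_G(\cX)\le\sum_{p\in\cX}\tau(p-1)\sum_{\substack{t|p-1\\ t\le Y}}\Phi_t(p)\ll\Big(\sum_{p\in\cX}\tau(p-1)^3\Big)^{1/2}(xL^8)^{1/2}.$$
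The first assertion follows from (\ref{holder}) with $\epsilon=1/2$.

Next put $\Phi(p)=\sum_dF_d(p,r_g(p))$. If $p$ is counted for both $d$ and $d'$, then $p$ lies in one class mod $[d_1,d_1']$ and $\ord_g(p)$ lies in one class mod $[d_2,d_2']$. These two moduli have least common multiple $[d,d']$. By Lemma \ref{upper},
\begin{equation}\label{second}
\sum_{p\le x}\Phi(p)^2\ll\sum_{d,d'}\tau(d)\tau(d')\Big(\frac{xL}{[d,d']}+\lambda\sqrt x\Big)\ll xL^{17}+\lambda D^2\sqrt xL^2.
\end{equation}
For $D\le x^{1/4}$ this is $O(\lambda xL^{17})$.

Now suppose that the quadruples are $(0,1;a,d)$. A prime of order $m\ne a$ has $\Phi(p)\le\tau(|m-a|)$, and at most $x/m$ primes $p\le x$ have order $m$. Treating $m=a$ by (\ref{row}), we get
$$\sum_{p\le x}\Phi(p)^2\ll x\sum_{\substack{m\le x\\ m\ne a}}\frac{\tau(|m-a|)^2}m+\lambda|a|D^2\ll_a\lambda xL^4.$$
In either case the Cauchy--Schwarz inequality gives the bound for $S_F(\cX)$, since $|\cX|\le x$. \qed

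By (\ref{lcm}) we have $\sum_dT_d\ll\sum_{v>Y}\tau(v)^2/(v\varphi(v))\ll Y^{-1/2}$. Also $\lambda DY\sqrt xL^2\ll x^{1-\epsilon/2}$. Summing (\ref{identity}) over the chosen quadruples therefore gives
\begin{equation}\label{summed}
\sum_d|N_g(x)-\delta_g\Li(x)|\le S_F(\cR\cup\cW)+S_G(\cR\cup\cW)+O(\lambda xY^{-1/2}).
\end{equation}
Since $F_d\ge0$, the term $S_F$ may be dropped if the summand on the left is replaced by $\max(0,\delta_g\Li(x)-N_g(x))$.

\medskip
\noindent{\it Proof of Theorem} \ref{Main1}. For each $d$ choose a quadruple attaining the maximum in question, or $(0,1;a,d)$ for the last assertion. Take $B$ large in terms of $A$. By Lemmas \ref{split} and \ref{thin}, the error term in (\ref{summed}) and $S_G(\cR)$ are $O(x/L^2)$. So is $S_F(\cR)$ in the two cases where it is needed.

It remains to treat $\cW$. A prime $p\in\cW$ of index $qt$ contributes $F_d(p,qt)$ to $S_F$ and $F_d(p,t)$ to $S_G$, and it satisfies $p\equiv1\ ({\rm mod~}q)$. As $q>Q_1>\max(2D,Y)$, the prime $q$ is coprime to $[d,t]$. So for given $d,q,t$, each of the two contributions comes from a single class mod $q[d,t]$. This modulus is at most $2DYQ_2\le x^{1-\epsilon/2}$. The Brun--Titchmarsh inequality, (\ref{lcm}) and (\ref{Q}) yield
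$$S_F(\cW)+S_G(\cW)\ll\frac xL\sum_{Q_1<q\le Q_2}\frac1q\sum_{t\le Y}\sum_d\frac1{\varphi([d,t])}\ll\frac{x\log Y}{L^2}\sum_{t\le Y}\frac{\tau(t)}{\varphi(t)}\ll\frac{x\log^3Y}{L^2}.$$
Since $\log Y=B\log\log x$, the theorem follows. \qed

\noindent{\tt Remark 1}. The restriction $D\le x^{1/4}$ enters only through the last term in (\ref{second}). To relax it along these lines one would need to know that progressions in $[1,\sqrt x]$ with distinct differences near $D$ overlap little. For $D>x^{1/4}$ this is a question of arithmetic Kakeya type.

\subsection{Comparing different bases}
We return to general $\lambda$ and $Y$. The set $\cW$ depends on $g$, but it always lies in one thin set of primes, and the sets belonging to different $g_0$ are nearly disjoint. Hence few of them can be large.

\begin{Lem}\label{few}
Let $1\le\lambda\le x^{1/6}$ and $3\le Y\le x^{1/6}$.\\
{\rm i)} For every $k\ge1$ there is a set $\cE\subseteq\cG$ with $|\cE|<k$ such that, whenever $H(g)\le\lambda$ and $g_0\notin\cE$,
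$$|\cW|\ll\frac{x\log Y}{kL^2}+k\lambda x^{3/4}Y^{3/2}.$$
{\rm ii)} If $Y=x^{1/6}$, there is a set $\cE\subseteq\cG$ with $|\cE|\le x^{5/6}$ such that $|\cW|\ll\lambda^{1/2}x^{5/6}$ whenever $H(g)\le\lambda$ and $g_0\notin\cE$.
\end{Lem}
{\it Proof}. Let $\Omega$ be the set of pairs of primes $(p,q)$ with $p\le x$, $Q_1<q\le Q_2$ and $q|p-1$. Since $Q_1^3\ge x$, each $p$ occurs in at most two pairs. By the Brun--Titchmarsh inequality and (\ref{Q}), $|\Omega|\ll x\log Y/L^2$.

For $\gamma\in\cG$ with $H(\gamma)\le\lambda$, let $\Omega(\gamma)$ consist of the pairs with $q|r_\gamma(p)$. For such a pair, $\gamma$ lies in the subgroup of index $q$ mod $p$, whose order is less than $M=\sqrt xY$.

Suppose $p\in\cW$ and $q$ is the large prime factor of $r_g(p)$. Then $g_0^{2h(p-1)/q}\equiv1\ ({\rm mod~}p)$. As $q>x^{1/3}>2h$, it follows that $(p,q)\in\Omega(g_0)$. Thus $|\cW|\le|\Omega(g_0)|$.

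i) By Lemma \ref{matthews} there is a number $\Theta\ll\lambda M^{3/2}$ with $|\Omega(\gamma)\cap\Omega(\gamma')|\le\Theta$ whenever $\gamma\ne\gamma'$. For distinct $\gamma_1,\dots,\gamma_k$, inclusion and exclusion gives
$$\sum_{i=1}^k|\Omega(\gamma_i)|\le|\Omega|+k^2\Theta.$$
So fewer than $k$ elements $\gamma$ satisfy $|\Omega(\gamma)|>|\Omega|/k+k\Theta$. Let $\cE$ consist of these.

ii) Now $M=x^{2/3}$. Two distinct elements $\gamma,\gamma'$ are congruent modulo only $O(\lambda)$ primes. So there is an absolute constant $c_1\ge2$ such that $\gamma\equiv\gamma'\ ({\rm mod~}p)$ for at most $c_1\lambda$ pairs $(p,q)\in\Omega$. Put $V=(2c_1\lambda xM)^{1/2}$ and let $\cE$ be the set of $\gamma$ with $|\Omega(\gamma)|\ge V$.

Let $Z(p,q)$ count the $\gamma\in\cE$ with $(p,q)\in\Omega(\gamma)$, and put $S=\sum_\Omega Z(p,q)$. Then $S\ge|\cE|V$. The elements counted by $Z(p,q)$ occupy at most $M$ classes mod $p$. So at least $Z(p,q)^2/M$ ordered pairs of them, equal pairs included, are congruent mod $p$. Since $|\Omega|\le x$,
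$$S^2\le x\sum_\Omega Z(p,q)^2\le xM(S+c_1\lambda|\cE|^2)\le xMS+\frac{S^2}2.$$
Hence $S\le2xM$ and $|\cE|\le2xM/V\le x^{5/6}$. \qed

\noindent{\it Proof of Theorem} \ref{Main2}. i) Let $\epsilon'=\epsilon/20$ and let $C$ be the constant in (\ref{star}) for $\epsilon'$. Take
$$Y=(k\lambda L^{C+2})^{1/(1-\epsilon')}.$$
The hypothesis gives $k\lambda\le x^{1/10}$, so $Y\le k\lambda x^{\epsilon'}\le x^{1/6}$ for large $x$. The error term in (\ref{star}) is then $O(x/(kL^2))$, and $\log Y\ll\log(k\lambda L)$. Moreover
$$k\lambda x^{3/4}Y^{3/2}\le\frac1k(k^{14}\lambda^{10})^{1/4}x^{3/4+3\epsilon'/2}\le\frac1kx^{1-\epsilon/4+3\epsilon/40}\ll\frac x{kL^2}.$$
The assertion now follows from (\ref{star}) and Lemma \ref{few}.i.

ii) Take $Y=x^{1/6}$ and combine (\ref{star}) with Lemma \ref{few}.ii.

iii) Take $Y=L^B$ and $k=\lceil L^B\rceil$, and let $\cE$ be as in Lemma \ref{few}.i. For $g_0\notin\cE$, that lemma and Lemma \ref{split} give $|\cR\cup\cW|\ll xL^{A+1-B}$. By (\ref{summed}) and Lemma \ref{thin}, each dyadic range with $D\le x^{1/4}$ contributes
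$$\ll xL^{A+C+(A+1-B)/4}+xL^{A-B/2}.$$
There are $O(L)$ such ranges, so it suffices to take $B$ large in terms of $A$. \qed

\section{The case where $d_1=1$}
To deduce Corollary \ref{cor} we need a lower bound for the density.

\begin{Prop}\label{lower}
For all $a$ and $d$ we have $\delta_g(a,d)\gg_g d^{-1}(1+\omega(d))^{-6}$.
\end{Prop}
{\it Proof}. Put $\delta_t=\sum_n\mu(n)\rho(t,n)$. For squarefree $P$, the sum $\sum_{n|P}\mu(n)\rho(t,n)$ is the density of the primes with $F(p,t)=1$, $t|r_g(p)$, and $\ell t\nmid r_g(p)$ for all $\ell|P$. Letting $P$ run through the products of the first primes, we see that $\delta_t\ge0$. Hence $\delta_g(a,d)\ge\delta_t$ for every $t$.

Suppose that $4h\Delta|t$ and $(1+ta,d)=1$. Let $v=nt$ and $s=[d,n]t$. The congruences $p\equiv1+ta\ ({\rm mod~}dt)$ and $p\equiv1\ ({\rm mod~}v)$ are compatible exactly when $(d,n)|a$, and they then define a reduced class mod $s$. By Lemma \ref{degree}, $[K_{s,v}:K_{v,v}]=\varphi(s)/\varphi(v)$. So every automorphism of $\Q(\zeta_s)$ over $\Q(\zeta_v)$ extends to one of $K_{s,v}$ over $K_{v,v}$, and $c=1$ in Lemma \ref{cheb}. Thus $\rho(t,n)=2h/(nt\varphi([d,n]t))$ if $(d,n)|a$, and $\rho(t,n)=0$ otherwise. It follows that
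$$\delta_t=\frac{2h}{t\varphi(dt)}\prod_{\ell|(a,d)}\Big(1-\frac1\ell\Big)\prod_{\ell\nmid d}\Big(1-\frac{\varphi(dt)}{\ell\varphi(\ell dt)}\Big)\ge\frac{2h}{t^2d}\prod_\ell\Big(1-\frac1{\ell(\ell-1)}\Big),$$
where we used $\varphi(dt)\le t\varphi(d)$.

Write $t=4h\Delta t'$. The condition $(1+ta,d)=1$ excludes at most one class of $t'$ modulo each prime dividing $d$. Iwaniec \cite{I} showed that, for $j\ge2$, every run of $O((j\log j)^2)$ consecutive integers contains one that is divisible by none of $j$ given primes. By the Chinese remainder theorem we may therefore take $1\le t'\ll(1+\omega(d))^3$. \qed

\noindent{\it Proof of Corollary} \ref{cor}. Positivity is contained in Proposition \ref{lower}. Since $\sum_{d\le2D}2^{\omega(d)}\ll DL$, only $O(D/L)$ moduli $d\le2D$ have $\omega(d)>3\log L$. If one of the other moduli in $(D,2D]$ violates the stated inequality for some $a$, then Proposition \ref{lower} gives
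$$E_g(x;d)\gg_g\frac{x}{DL^{4/3}\log^6L}.$$
By Theorem \ref{Main1}.i this happens for $O_g(DL^{-2/3}\log^9L)=O_g(D/\sqrt L)$ moduli.

For the last assertion take $x=D^{2+\epsilon}$ and argue in the same way with $E_g^-$ and Theorem \ref{Main1}.ii. This shows that all but $o(D)$ moduli $d\in(D,2D]$ have $N_g(a,d)(x)>0$ for every $a$. \qed

\section{Connection with primes of small order}\label{small}
Our last result identifies what is needed to remove the exceptional set from the power saving in Theorem \ref{Main2}.

\begin{Prop}
{\rm (GRH)}. For fixed $g$ the following are equivalent.\\
{\rm a)} For some $\eta>0$ we have $\max_{d\le x}E_g(x;d)\ll_gx^{1-\eta}$.\\
{\rm b)} For some $\eta>0$ we have $\#\{p\le x:\ \ord_g(p)\le x^{1/2+\eta}\}\ll_gx^{1-\eta}$.
\end{Prop}
{\it Proof}. Here implied constants may depend on $g$ and $\eta$. Assume b, and take $Y=x^{\min(\eta,1/6)}$. Every $p\in\cW$ has order less than $\sqrt xY$, so a follows from (\ref{star}).

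Conversely, assume a with $\eta\le1$. Put $T=x^{\eta/5}$ and let $\ell\in(T^2,2T^2]$ be prime. Call a pair $(a_1,a_2)$ of classes mod $\ell$ {\it irregular} if $a_1\not\equiv0$ and $a_1\not\equiv1+ta_2$ for all $1\le t\le T$. For the quadruple $(a_1,\ell;a_2,\ell)$ we then have $\rho(t,n)=0$ whenever $t\le T$. For given $t$ and $n$, the sets of primes counted in (\ref{rho}) for distinct pairs are disjoint, so their densities add up to at most $1/[K_{nt,nt}:\Q]$. By (\ref{delta}), the numbers $\delta_g(a_1,\ell;a_2,\ell)$ of the irregular pairs therefore add up to at most
$$\sum_{v>T}\frac{\tau(v)}{[K_{v,v}:\Q]}\ll T^{-1/2}.$$
By a, the number of $p\le x$ for which $(p,\ord_g(p))$ is irregular mod $\ell$ is
$$\ll xT^{-1/2}+\ell^2x^{1-\eta}\ll x^{1-\eta/10}.$$

Now let $p\le x$ have $r_g(p)>T$. Its pair is irregular mod $\ell$ unless $\ell$ divides
$$p\prod_{t\le T}\big(p-1-t\,\ord_g(p)\big).$$
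This is a product of at most $T+1$ positive integers not exceeding $x$, so it has $O(T)$ prime factors above $T^2$. Hence the pair is irregular for at least half of the primes $\ell\in(T^2,2T^2]$. Averaging over $\ell$, we find that only $O(x^{1-\eta/10})$ primes $p\le x$ have index exceeding $T$.

Any other prime of order at most $x^{1/2+\eta/10}$ is at most $1+Tx^{1/2+\eta/10}\ll x^{1-\eta/10}$. This proves b with $\eta/10$ in place of $\eta$. \qed

\end{document}
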